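\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\QCoh}{\mathsf{QCoh}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\title[Auslander-Reiten sequences of sheaves]
{Auslander-Reiten sequences of sheaves: an elementary proof}
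\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Almost split sequence, Serre duality, quasi-coherent sheaf,
minimal injective resolution}
\subjclass[2020]{14F06, 16G70}

\begin{abstract}
J\o rgensen proved that each indecomposable coherent sheaf $\cC$ on a
smooth projective scheme of pure dimension $d \geq 1$ over a field ends
an Auslander-Reiten sequence of quasi-coherent sheaves,
\[
  0 \to (\Sigma^{d-1}\cC) \otimes \omega \to \cB \to \cC \to 0.
\]
We deduce this from classical Serre duality. The proof uses no derived
categories and no representability theorem, and it does not require
showing that the left hand term has a local endomorphism ring.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The purpose of this note is to give a short proof of the main result of
\cite{J}. That result, theorem \ref{thm:main} below, attaches to an
indecomposable coherent sheaf $\cC$ on a smooth projective scheme $X$ of
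pure dimension $d \geq 1$ an Auslander-Reiten sequence
\begin{equation}
\label{equ:main}
  0 \to (\Sigma^{d-1}\cC) \otimes \omega \to \cB \to \cC \to 0
\end{equation}
in the category $\QCoh(X)$ of quasi-coherent sheaves. The symbol
$\omega$ stands for the dualizing sheaf, and $\Sigma^{\ell}$ for syzygy
number $\ell$ in a minimal injective resolution. For curves the sequence
is coherent, and one obtains a result found in \cite{RV}; this is
corollary \ref{cor:curves}.

The proof in \cite{J} obtains a duality for quasi-coherent sheaves by a
computation in the derived category, based on Neeman's form of
Grothendieck duality \cite{N}. This yields a right almost split
morphism. An induction along the injective resolution then shows that
its kernel has a local endomorphism ring, and a criterion from
Auslander-Reiten theory finishes the argument. Later work constructs
Auslander-Reiten translates in much greater generality: by Brown
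representability in \cite[sec.\ 5]{KL}, by flat covers in \cite{K}, and
by copresenting $\Hom(\cC,-)$ with exact functors and splitting off
injective summands in \cite[sec.\ 6.3]{MT}. Recognizing such a translate
as the sheaf in \eqref{equ:main} is a further step; see
\cite[sec.\ 4]{K}. The general criteria in \cite[sec.\ 2]{LNP} are
elementary, but assume that both end terms have local endomorphism rings.

We make two simplifications. First, proposition \ref{pro:AR} checks the
definition of an Auslander-Reiten sequence directly. Duality in degree
$d$ handles the right hand map. Duality in degree $d-1$ handles the left
hand map, by supplying a retraction for each morphism which does not
factor through it. This removes the induction, the lemma on endomorphism
rings behind it, and the final criterion. Secondly, lemma
\ref{lem:duality} obtains the duality for all quasi-coherent sheaves from
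the case of invertible sheaves, where it is ordinary Serre duality.

Several ingredients are borrowed. The choice of the extension and the
treatment of its right hand map are as in \cite[prop.\ 1.1]{J} and go
back to Auslander and Reiten, as does the use of the simple socle of the
dual of $\End(\cC)$; see \cite[ch.\ V]{ARS}. The statement of lemma
\ref{lem:duality} is \cite[lem.\ 3.1]{J}, and our proof of it adapts
Grothendieck's $\delta$-functor method from \cite[sec.\ III.7]{H}.

Throughout, $k$ is an arbitrary field and $V' = \Hom_k(V,k)$. Natural
equivalences are understood to be $k$-linear.

\section{Auslander-Reiten sequences from duality in two degrees}

Consider a short exact sequence
$0 \to \cZ \xrightarrow{a} \cB \xrightarrow{b} \cC \to 0$
with class $e \in \Ext^1(\cC,\cZ)$. A morphism $m$ factors through $b$
precisely when the pullback $m^*e$ is zero, and a morphism $f$ factors
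through $a$ precisely when the pushout $f_*e$ is zero. So by definition,
the sequence is an Auslander-Reiten sequence if $e \neq 0$ and
\begin{itemize}
\item[(R)] $m^*e = 0$ for each $m : \cM \to \cC$ which is not a split
epimorphism,
\item[(L)] $f_*e = 0$ for each $f : \cZ \to \cN$ which is not a split
monomorphism.
\end{itemize}

\begin{Proposition}
\label{pro:AR}
Let $\cA$ and $\cC$ be objects of a $k$-linear abelian category with
injective envelopes. Suppose that the algebra $E = \End(\cC)$ is local
and finite dimensional, and that for some $d \geq 1$ there are natural
equivalences
\begin{align}
\label{equ:top}
  \Hom(\cC,-)' & \simeq \Ext^d(-,\cA), \\
\label{equ:next}
  \Ext^1(\cC,-)' & \simeq \Ext^{d-1}(-,\cA).
\end{align}
Then the category contains an Auslander-Reiten sequence
\[
  0 \to \Sigma^{d-1}\cA \to \cB \to \cC \to 0.
\]
\end{Proposition}

\begin{proof}
Take a minimal injective resolution $\cI^0 \to \cI^1 \to \cdots$ of
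$\cA$, and set $\cI^{-1} = 0$. Write
$\cZ = \Sigma^{d-1}\cA = \Ker(\cI^{d-1} \to \cI^d)$, and let
$p : \cI^{d-2} \to \cZ$ be induced by the differential. Then
\[
  \Ext^d(-,\cA) = \Ext^1(-,\cZ), \qquad
  \Ext^{d-1}(-,\cA) = \frac{\Hom(-,\cZ)}{p \circ \Hom(-,\cI^{d-2})}.
\]
Use \eqref{equ:top} to identify $\Ext^1(-,\cZ)$ with $\Hom(\cC,-)'$, so
that pullback is given by $(m^*x)(h) = x(mh)$. Choose a non-zero
$e \in \Ext^1(\cC,\cZ) = E'$ which vanishes on the radical $J$ of $E$.

(R) If $m : \cM \to \cC$ is not a split epimorphism, then $mh \in J$ for
all $h : \cC \to \cM$. Hence $m^*e = 0$.

(L) Let $f : \cZ \to \cN$ satisfy $f_*e \neq 0$. We must find a left
inverse of $f$. The kernel $U \subseteq E'$ of
\[
  f_* : \Ext^1(\cC,\cZ) \to \Ext^1(\cC,\cN)
\]
is stable under pullback along elements of $E$, because pullbacks commute
with pushouts. Therefore
\[
  U^{\perp} = \{\, h \in E \mid x(h) = 0 \text{ for all } x \in U \,\}
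\]
is a left ideal. As $e \notin U$ and $E$ is finite dimensional, $e$ does
not vanish on $U^{\perp}$. So $U^{\perp} \not\subseteq J$, whence
$U^{\perp} = E$ and $U = 0$.

Thus $f_*$ is injective, and \eqref{equ:next} shows that
\[
  f^* : \Ext^{d-1}(\cN,\cA) \to \Ext^{d-1}(\cZ,\cA)
\]
is surjective. In particular the class of $\id_{\cZ}$ is in the image,
so there are $g : \cN \to \cZ$ and $q : \cZ \to \cI^{d-2}$ with
\[
  gf = \id - pq.
\]
Now $\cI^{d-2}$ is an injective envelope of $\Ker p$, and its
endomorphism $\id - qp$ restricts to the identity on $\Ker p$. Hence
$\id - qp$ has an inverse $v$, and
\[
  (\id + pvq)\,gf = \id - pq + pv(\id - qp)q = \id. \qedhere
\]
\end{proof}

\section{A lemma on Serre duality}

In this section, $X$ is a closed subscheme of a projective space over
$k$, with homogeneous coordinate ring $S$. We assume that $X$ is
Gorenstein of pure dimension $d$, so that $\omega$ is invertible. The
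following standard facts will be used.

\begin{itemize}
\item[(a)] $\QCoh(X)$ has injective envelopes. Its injective objects are
closed under direct sums and are injective as $\cO_X$-modules; see
\cite{G} and \cite[sec.\ II.7]{RD}. Hence its $\Ext$ groups are the
usual ones, and $\Ext^j(\cF,-)$ preserves direct sums when $\cF$ is
coherent.

\item[(b)] A quasi-coherent sheaf $\cM$ is canonically the sheaf
associated to the graded $S$-module
$\Gamma_*\cM = \bigoplus_n \Hom(\cO(-n),\cM)$; see
\cite[prop.\ II.5.15]{H}. Hence, for any $n_0$, it is a quotient of a
direct sum of sheaves $\cO(-n)$ with $n \geq n_0$.

\item[(c)] $H^j(X,-) = 0$ for $j > d$. If $\cF$ is coherent, then each
$H^j(X,\cF)$ is finite dimensional, and $H^j(X,\cF(n)) = 0$ for $j > 0$
and $n \gg 0$; see \cite[thms.\ III.2.7 and III.5.2]{H}.

\item[(d)] Serre duality: $\Ext^{d-i}(\cF,\omega)' \cong H^i(X,\cF)$ for
all integers $i$, naturally in the coherent sheaf $\cF$; see
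\cite[thm.\ III.7.6]{H}, or \cite{AK} for an arbitrary ground field.
\end{itemize}

\begin{Lemma}
\label{lem:duality}
Suppose that $\cC$ has a finite resolution by locally free coherent
sheaves, and put $\cA = \cC \otimes \omega$. For each $i \geq 0$, there
is a natural equivalence of functors on $\QCoh(X)$,
\[
  \Ext^{d-i}(\cC,-)' \simeq \Ext^i(-,\cA).
\]
\end{Lemma}

\begin{proof}
Put $T^i = \Ext^{d-i}(\cC,-)'$ for $i \in \mathbb{Z}$. If $\cL$ is
invertible, then moving invertible factors across $\Ext$
(\cite[prop.\ III.6.7]{H}) and using (d) gives
\begin{equation}
\label{equ:line}
  T^i\cL \cong \Ext^{d-i}(\cA \otimes \cL^{-1},\omega)'
  \cong H^i(X,\cA \otimes \cL^{-1}) \cong \Ext^i(\cL,\cA),
\end{equation}
naturally in $\cL$. Both $T^i$ and $\Ext^i(-,\cA)$ turn direct sums into
products. So by (b) and (c), each quasi-coherent $\cM$ sits in an exact
sequence $0 \to \cK \to \cP \to \cM \to 0$ with
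\begin{equation}
\label{equ:efface}
  T^i\cP = \Ext^i(\cP,\cA) = 0 \quad \text{for } i \neq 0.
\end{equation}

\emph{Negative degrees.} If the resolution of $\cC$ has length $r$, then
$\Ext^j(\cC,-) = 0$ for $j > d + r$ by (c), so $T^i = 0$ for $i < -r$.
The exact sequences $T^{i-1}\cK \to T^i\cM \to T^i\cP$ now give $T^i = 0$
for all $i < 0$, by induction. In particular, $T^0$ turns cokernels into
kernels.

\emph{Degree zero.} Let $\sigma : T^0\cL \to \Hom(\cL,\cA)$ be the
isomorphism \eqref{equ:line}. Given $x \in T^0\cM$, the rule
$s \mapsto \sigma(s^*x)$ defines a graded map
$\Gamma_*\cM \to \Gamma_*\cA$, which is $S$-linear because $\sigma$ is
natural. By (b), there is a unique morphism $\theta(x) : \cM \to \cA$
with
\[
  \theta(x) \circ s = \sigma(s^*x)
  \quad \text{for all $n$ and all } s : \cO(-n) \to \cM.
\]
This formula shows that $\theta : T^0 \to \Hom(-,\cA)$ is a natural
transformation which equals $\sigma$ on each $\cO(-n)$. Both functors
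turn sums into products and cokernels into kernels, and every $\cM$ is
the cokernel of a map between sums of sheaves $\cO(-n)$. So $\theta$ is
an equivalence.

\emph{Positive degrees.} By \eqref{equ:efface}, the $\delta$-functors
$(T^i)_{i \geq 0}$ and $(\Ext^i(-,\cA))_{i \geq 0}$ on
$\QCoh(X)^{\mathrm{op}}$ are effaceable in positive degrees, and hence
universal; see \cite[thm.\ III.1.3A]{H}. Being equivalent in degree
zero, they are equivalent in all degrees.
\end{proof}

\section{Smooth projective schemes}

Pure dimension is implicit in \cite{J}, where $\omega$ is taken to be
invertible. It is needed: the structure sheaf of an isolated point is
projective in $\QCoh(X)$, so it ends no Auslander-Reiten sequence.

\begin{Theorem}[{\cite[thm.\ 3.2]{J}}]
\label{thm:main}
Suppose that $X$ is smooth and projective over $k$, of pure dimension
$d \geq 1$, with dualizing sheaf $\omega$. For every indecomposable
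coherent sheaf $\cC$, the category $\QCoh(X)$ contains an
Auslander-Reiten sequence
\[
  0 \to (\Sigma^{d-1}\cC) \otimes \omega \to \cB \to \cC \to 0.
\]
Smoothness can be weakened to the Gorenstein property if $\cC$ has a
finite resolution by locally free coherent sheaves.
\end{Theorem}

\begin{proof}
If $X$ is smooth, then its local rings are regular of dimension at most
$d$, so $X$ is Gorenstein and a locally free resolution of $\cC$ can be
cut off after $d$ steps. It is therefore enough to treat the Gorenstein
case.

The algebra $\End(\cC)$ is finite dimensional by (c) and has no
idempotents other than $0$ and $1$, so it is local. The cases $i = d$
and $i = d-1$ of lemma \ref{lem:duality} are \eqref{equ:top} and
\eqref{equ:next} for $\cA = \cC \otimes \omega$. Proposition
\ref{pro:AR} gives an Auslander-Reiten sequence from
$\Sigma^{d-1}(\cC \otimes \omega)$ to $\cC$. Since the autoequivalence
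$- \otimes \omega$ preserves minimal injective resolutions, its left hand
term is $(\Sigma^{d-1}\cC) \otimes \omega$.
\end{proof}

As observed in \cite{J}, the case $d = 1$ gives the following; compare
\cite{RV}.

\begin{Corollary}
\label{cor:curves}
On a smooth projective curve over $k$, every indecomposable coherent
sheaf both ends and starts an Auslander-Reiten sequence in the category
of coherent sheaves.
\end{Corollary}

\begin{proof}
Apply the theorem to $\cC$ and to $\cC \otimes \omega^{-1}$. As
$\Sigma^0$ is the identity, the end terms of both sequences are coherent,
and hence so are the middle terms.
\end{proof}

\end{document}
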